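\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ej}[thm]{Example}

\title{Tropical constructive Pappus' theorem without lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the tropical constructive Pappus' theorem,
conjectured in \cite{RGST} and first proved in \cite{Tab1}. The three
final lines of the construction turn out to have coefficient vectors of
the form $x\oplus y$, $y\oplus z$, $z\oplus x$, and any three such lines
pass through a point given by an explicit formula. Each of these two
facts is checked by expanding one product.
\end{abstract}

\section{Introduction}
An incidence theorem of projective geometry may become false in the
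tropical plane. Richter-Gebert, Sturmfels and Theobald \cite{RGST} showed
that this happens to Pappus' theorem when its hypotheses are read as a
list of incidences. They conjectured that the theorem survives if the
configuration is built from five free points by stable joins and stable
intersections.

The conjecture was proved by Tabera \cite{Tab1}. He lifts the five points
to a field of Puiseux series, and shows by induction that principal
coefficients do not cancel, for a general lift, along a construction
whose graph is a tree. He then applies the classical Pappus' theorem and
returns to the tropical plane, with a separate argument for a common
point that falls outside the torus. In \cite{Tab2} he extends this method
to a transfer theorem for constructions with curves. We know of no
earlier proof by another method. The purpose of this paper is to give one
that needs only the distributive law and the fact that one of three real
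numbers is the largest.

Let us fix the notation. In the semiring $\mathbb{T}=(\mathbb{R},\max,+)$
we write $\alpha\oplus\beta=\max\{\alpha,\beta\}$, and
\emph{juxtaposition denotes the tropical product},
$\alpha\beta=\alpha+\beta$. Vectors of $\mathbb{T}^3$ are added
coordinatewise with $\oplus$. A point or a line of the tropical plane is
given by a vector of $\mathbb{T}^3$, up to adding the same real number to
its three coordinates. The point $w$ \emph{lies on} the line $s$ if the
maximum of $s_1w_1$, $s_2w_2$, $s_3w_3$ is attained at least twice, and
several lines are \emph{concurrent} if some point lies on all of them.

The letters $i,j,k$ will always stand for $1,2,3$ in some order. For
fixed $i$, the symbol $\bigoplus_{(j,k)}$ is the sum over the two
orderings of the other two indices. Following \cite{RGST}, the stable
join of two points and the stable intersection of two lines are both
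given by the \emph{cross product}
\[
(x\otimes y)_i=x_jy_k\oplus x_ky_j=\bigoplus_{(j,k)}x_jy_k .
\]
This product is visibly commutative, and it distributes over $\oplus$.
Theorem \ref{Pappus} says that three lines, obtained from five arbitrary
points by twelve cross products, are concurrent.

Our starting point is a classical identity. The ordinary cross product
satisfies
\begin{equation}\label{tomihisa}
\sum_{\text{cyclic in }p,q,r}p\times\bigl((q\times u)\times(r\times v)\bigr)=0 .
\end{equation}
This was found by Tomihisa \cite{Tom} for the Poisson bracket of binary
quadratic forms. Aicardi \cite{Aic} observed that it holds for the cross
product and that it expresses Pappus' theorem. No monomials cancel inside
a single summand of (\ref{tomihisa}), a phenomenon that is also at the
heart of \cite{Tab1}. So one expects each summand to split in two halves,
one shared with each of the other summands. We write these halves down,
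and the resulting statement involves no signs. The idea of carrying a
ring identity over to semirings by matching its monomials is well known;
see the transfer principle of Akian, Gaubert and Guterman \cite{AGG},
which builds on an idea of Reutenauer and Straubing. These works explain
where our formulas come from, but none of their results is used in the
proofs.

Section 2 contains the splitting (Lemma \ref{split}). In Section 3 we
find a common point of three lines that split in this way (Lemma
\ref{point}) and deduce the theorem. Section 4 comments on the scope of
the argument.

\section{Iterated Tropical Cross Products}
Two vectors $u,v\in\mathbb{T}^3$ are fixed throughout this section.

\begin{defn}\label{halves}
For $p,q,r\in\mathbb{T}^3$, let $F(p,q,r)\in\mathbb{T}^3$ be the vector
with coordinates
\[
F(p,q,r)_i=\bigoplus_{(j,k)}\bigl(p_jq_ir_ju_kv_k\oplus p_jq_jr_ku_kv_i
\oplus p_jq_ir_ku_kv_j\oplus p_jq_kr_ku_iv_j\bigr).
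\]
\end{defn}

\begin{lem}\label{split}
For all $p,q,r\in\mathbb{T}^3$,
\[
p\otimes\bigl((q\otimes u)\otimes(r\otimes v)\bigr)=F(p,q,r)\oplus F(q,r,p).
\]
\end{lem}
\begin{proof}
By the definition of $\otimes$, the $i$-th coordinate of the left-hand
side is
\[
\bigoplus_{(j,k)}p_j\Bigl((q_ju_k\oplus q_ku_j)(r_iv_k\oplus r_kv_i)
\oplus(q_iu_k\oplus q_ku_i)(r_jv_k\oplus r_kv_j)\Bigr).
\]
The summand expands into eight monomials, which we arrange in two rows:
\[
\begin{matrix}
p_jq_ir_ju_kv_k,\quad & p_jq_jr_ku_kv_i,\quad & p_jq_ir_ku_kv_j,\quad & p_jq_kr_ku_iv_j,\\[3pt]
p_jq_jr_iu_kv_k,\quad & p_jq_kr_ku_jv_i,\quad & p_jq_kr_iu_jv_k,\quad & p_jq_kr_ju_iv_k.
\end{matrix}
\]
Summed over $(j,k)$, the first row gives $F(p,q,r)_i$. In the last three
monomials of the second row, exchange $j$ and $k$. This does not change
their sums over $(j,k)$, so the second row gives
\[
\bigoplus_{(j,k)}\bigl(q_jr_ip_ju_kv_k\oplus q_jr_jp_ku_kv_i
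\oplus q_jr_ip_ku_kv_j\oplus q_jr_kp_ku_iv_j\bigr),
\]
which is $F(q,r,p)_i$.
\end{proof}

\section{Constructive Pappus' Theorem}
We first treat three lines that are the pairwise sums of three vectors.

\begin{lem}\label{point}
For all $x,y,z\in\mathbb{T}^3$, the point
\[
w=(x\otimes y)\oplus(y\otimes z)\oplus(z\otimes x)
\]
lies on the three lines $x\oplus y$, $y\oplus z$ and $z\oplus x$.
\end{lem}
\begin{proof}
As $w$ is symmetric in $x,y,z$, it suffices to consider the line
$s=x\oplus y$. Put
\[
e_k=x_ix_jy_k\oplus y_iy_jx_k\oplus s_is_jz_k ,
\]
which does not depend on the order of $i$ and $j$. From
$w=(x\otimes y)\oplus(s\otimes z)$ we get
\[
s_iw_i=(x_i\oplus y_i)(x_jy_k\oplus x_ky_j)\oplus s_i(s_jz_k\oplus s_kz_j)
=e_j\oplus e_k .
\]
Now choose $k$ so that $e_k=\max\{e_1,e_2,e_3\}$. Then
$s_iw_i=s_jw_j=e_k\geq s_kw_k$, so $w$ lies on $s$.
\end{proof}

\begin{thm}[Constructive Pappus' Theorem, {\cite[Theorem 3.2]{Tab1}}]\label{Pappus}
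Take any five points $1,2,3,4,5$ of the tropical plane, not necessarily
distinct, and form the stable joins and stable intersections
\[
\begin{matrix}
a=1\otimes 4, & b=2\otimes 4, & c=3\otimes 4,\\
a'=1\otimes 5, & b'=2\otimes 5, & c'=3\otimes 5,\\
6=b\otimes c', & 7=a'\otimes c, & 8=a\otimes b',\\
a''=1\otimes 6, & b''=2\otimes 7, & c''=3\otimes 8.
\end{matrix}
\]
Then some point of the tropical plane lies on each of $a''$, $b''$ and
$c''$.
\end{thm}
\begin{proof}
Let $p,q,r,u,v\in\mathbb{T}^3$ be coordinate vectors of $1,2,3,4,5$, and
put $x=F(p,q,r)$, $y=F(q,r,p)$, $z=F(r,p,q)$. By the commutativity of
$\otimes$ and Lemma \ref{split},
\begin{align*}
a''&=p\otimes\bigl((q\otimes u)\otimes(r\otimes v)\bigr)=x\oplus y,\\
b''&=q\otimes\bigl((r\otimes u)\otimes(p\otimes v)\bigr)=y\oplus z,\\
c''&=r\otimes\bigl((p\otimes u)\otimes(q\otimes v)\bigr)=z\oplus x.
\end{align*}
The point $w$ of Lemma \ref{point} lies on these three lines.
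\end{proof}

\begin{ej}
Let $p=(0,2,1)$, $q=(3,0,1)$, $r=(1,4,0)$, $u=(0,0,0)$ and $v=(0,1,3)$.
The points $6$, $7$, $8$ are $(7,10,10)$, $(7,9,7)$, $(8,6,8)$, and
\[
a''=(12,10,10),\qquad b''=(10,10,12),\qquad c''=(12,9,12).
\]
Definition \ref{halves} gives $x=(12,8,10)$, $y=(10,10,9)$ and
$z=(7,9,12)$, whose pairwise sums are indeed $a''$, $b''$, $c''$. We find
$w=(22,24,22)$, that is, the point $[0:2:0]$. At this point the terms of
the three linear forms are $(12,12,10)$, $(10,12,12)$ and $(12,11,12)$,
and each maximum is attained twice.
\end{ej}

\begin{rem}
The proof gives more than the existence of a common point. The
coordinates of $w$ are tropical polynomials, homogeneous of degree two in
each of $p,q,r,u,v$. Hence $w$ defines a point of the tropical plane that
does not depend on the chosen coordinate vectors, and that is a
continuous, piecewise linear function of the five input points. This
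includes the configurations in which the three lines share infinitely
many points.
\end{rem}

\begin{rem}
The existence part of Lemma \ref{point} can also be read off from the
characterization of tropically singular matrices in \cite{RGST}. The
columns of the matrix with rows $x\oplus y$, $y\oplus z$, $z\oplus x$ lie
on the line $[0:0:0]$, and singularity is preserved by transposition. The
formula for $w$ makes that result unnecessary here. It is the ordinary
expansion of $(x+y)\times(y+z)$ with the signs removed.
\end{rem}

\section{Conclusions}
The constructive Pappus' theorem reduces to two identities that hold in
every commutative semiring: Lemma \ref{split} and the equality
$s_iw_i=e_j\oplus e_k$. The order of $\mathbb{R}$ enters once, in the
choice of the largest $e_k$, so the same proof works over any totally
ordered abelian group. No valued field, general position argument or
classical incidence theorem is involved, and degenerate configurations
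need no separate treatment.

The general lifting theorems of \cite{Tab1,Tab2} have a different scope,
since they apply to whole classes of constructions. We have neither used
nor reproved them. It is natural to ask which of the other incidence
theorems obtained in \cite{Tab2} also follow from short identities
without signs.

\end{document}
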